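\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\En{\mathcal{E}_\gamma}
\def\URad{u_{\mathrm{rad}}}
\def\UAS{u_{\mathrm{as}}}
\def\vem{\vspace{0.6em}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Hardy's inequality and Alt-Phillips cones]{Hardy's inequality and minimizing cones in the Alt-Phillips problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Savin and Yu found two kinds of singular minimizing cones for the Alt-Phillips functional with exponent $\gamma<1$ near $1$: the radial cone in dimension $d\ge3$, and an axially symmetric cone in dimension $d\ge4$ whose contact set has density of order $(1-\gamma)^{\frac{d-1}{d-3}}$.

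We give a short, self-contained proof of both results. Minimality follows from Hardy's inequality, with no foliations or calibrations. The axially symmetric cone is found by shooting, and a single integral identity gives the size of its contact set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
For an exponent $\gamma\in(0,2)$ and a domain $\Omega\subset\R^d$, the \textit{Alt-Phillips functional} is
\begin{equation}\label{EqnAP}
\En(u;\Omega):=\int_\Omega\frac{|\nabla u|^2}{2}+u^\gamma\chi_{\{u>0\}}.
\end{equation}
Its study goes back to Phillips \cite{P} and Alt-Phillips \cite{AP}. The case $\gamma=1$ is the obstacle problem, and the endpoint $\gamma=0$ is the Alt-Caffarelli problem.

A non-negative minimizer $u$ has a \textit{contact set} $\{u=0\}$ and a \textit{free boundary} $\partial\{u>0\}$. Blow-ups at free boundary points are homogeneous minimizers, or \textit{minimizing cones} \cite{W}, and the free boundary is regular where a blow-up is flat \cite{AP,DS}. For $\gamma\in(0,1)$, every minimizing cone in $\R^2$ is flat \cite{AP}, and the same holds in $\R^3$ if $\gamma\le2/3$ \cite{Fe}. For $\gamma=0$, De Silva and Jerison \cite{DJ} found a singular minimizing cone in $\R^7$.

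\vem

The first singular examples with $\gamma\in(0,1)$ are due to Savin and Yu \cite{SY}. The purpose of this paper is to give a simpler proof of their two theorems. The first concerns the radial cone $\URad$ in \eqref{EqnURad}. The terminology is recalled in Section \ref{SecPrelim}.

\begin{thm}[{\cite[Theorem 1.1]{SY}}]\label{ThmRadial}
Let $d\ge3$. There are constants $0\le\gamma_d^1\le\gamma_d^2<1$, depending only on $d$, such that for $\gamma\in(0,2)$ the cone $\URad$ in $\R^d$ is
\begin{enumerate}
\item unstable when $\gamma<\gamma_d^1$;
\item stable, and a one-sided minimizer from above, when $\gamma\ge\gamma_d^1$;
\item a global minimizer when $\gamma\ge\gamma_d^2$.
\end{enumerate}
Moreover, $\gamma_d^1>0$ if and only if $d\le6$.
\end{thm}

\begin{rem}
The statement in \cite{SY} has $\gamma_d^1>0$ for all $d$. For $d\ge7$, the stability criterion of that paper holds for every $\gamma$, so one has to take $\gamma^1_d=0$, as is done in \cite{CT}.
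\end{rem}

The second theorem is the main one.

\begin{thm}[{\cite{SY}}]\label{ThmAS}
Let $d\ge4$. There is $\gamma_d^3\in(0,1)$, depending only on $d$, such that for each $\gamma\in(\gamma_d^3,1)$ the functional $\En$ has an axially symmetric singular minimizing cone $\UAS$ in $\R^d$ with
$$
|\{\UAS=0\}\cap B_1|\sim_d(1-\gamma)^{\frac{d-1}{d-3}}.
$$
\end{thm}

Here $X\sim_dX'$ means that $X/X'$ lies between two positive constants depending only on $d$.

\vem

In \cite{SY}, the cone $\UAS$ is obtained by expanding solutions of an ODE near the equator and near the pole, and matching the two families. Minimality of both cones is proved with foliations by sub- and supersolutions, glued from several pieces. Carducci and Tortone \cite{CT} later found the sharp range in Theorem \ref{ThmRadial}(3) by a one-dimensional calibration, relying on \cite{SY} for minimality from above. Zahl \cite{Z} constructed and calibrated a singular cone for $\gamma$ near $-2$. We are not aware of an earlier second proof of Theorem \ref{ThmAS}.

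Our proof rests on two observations.

First, the loss of energy caused by the concavity of $t\mapsto t^\gamma$, when a solution $u$ is replaced by any competitor $u+\varphi$, is at most $(1-\gamma)u^{\gamma-2}\varphi^2$. The weight $u^{\gamma-2}$ scales like the inverse square of the distance to the contact set. For $\URad$, Hardy's inequality then gives minimality at once. For $\UAS$, the function $\varphi$ need not vanish on the free boundary, but its value there is controlled by the energy that the competitor spends inside the contact set. This is an estimate on a half-line, and it needs nothing from $\UAS$ beyond a lower bound on its growth.

Second, in suitable variables the profile of $\UAS$ is concave. Concavity provides the criterion for a shooting argument, gives the growth bound, and fixes the sign in the identity that determines the size of the contact set.

Several of the tools are borrowed. Proving global minimality by an exact expansion of the energy and Hardy's inequality is familiar from the equator map \cite{JK} and the Ginzburg-Landau vortex \cite{INSZ}. Hardy's inequality outside a ball is classical (see \cite{MMP}), as is shooting between two open sets of initial data (see \cite{BLP}). The unknown $u^{1/\beta}$, with $\beta$ as in \eqref{EqnBeta}, is standard \cite{AP,DS}. The unknown $u^{2/\beta}$, and the idea of looking for $\UAS$ near the cylinder over a radial cone, come from \cite{SY}. The only results we quote in the proofs are basic ODE and Sobolev space theory and the two Hardy inequalities in Subsection \ref{SubsecHardy}.

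\vem

The paper is \textbf{organized as follows}. Section \ref{SecPrelim} contains the definitions and the expansion of the energy. Section \ref{SecRadial} treats the radial cone. We construct $\UAS$ in Section \ref{SecConstruction} and prove its minimality in Section \ref{SecMinimality}.

\section{Preliminaries}\label{SecPrelim}

\subsection{The Alt-Phillips functional}
We set
\begin{equation}\label{EqnBeta}
\beta:=\frac{2}{2-\gamma},\qquad \delta:=2-\beta=\beta(1-\gamma).
\end{equation}
For $\gamma\in(0,1)$, we have $0<\delta<1$ and $1-\gamma<\delta<2(1-\gamma)$.

\begin{defi}
A non-negative $u\in H^1_{\mathrm{loc}}(\R^d)$ is a \textit{global minimizer} if
$$
\En(u;B_R)\le\En(u+\varphi;B_R)\quad\text{for all }R>0\text{ and }\varphi\in H_0^1(B_R).
$$
It is a \textit{one-sided minimizer from above} if this holds whenever $\varphi\ge0$.

A \textit{minimizing cone} is a non-zero $\beta$-homogeneous global minimizer. It is \textit{flat} if it is a multiple of $(x\cdot e)_+^\beta$ for a unit vector $e$, and \textit{singular} otherwise.
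\end{defi}

Taking the positive part does not increase the energy, so we only need to consider $\varphi\ge-u$. We extend $\varphi$ by zero outside $B_R$.

\begin{defi}
A non-negative $u\in C^1(\R^d)$ is a \textit{solution} if $u^{\gamma-1}\chi_{\{u>0\}}\in L^2_{\mathrm{loc}}(\R^d)$ and
$\Delta u=\gamma u^{\gamma-1}\chi_{\{u>0\}}$ in the sense of distributions.
\end{defi}

For $d\ge3$, one solution is the \textit{radial cone}
\begin{equation}\label{EqnURad}
\URad(x):=c_d|x|^\beta,\qquad c_d^{2-\gamma}:=\frac{\gamma}{\beta(d-\delta)}.
\end{equation}
It is called \textit{stable} if the second variation of $\En$ at $\URad$ is non-negative in every direction $\varphi\in C_c^\infty(\R^d\setminus\{0\})$.

\subsection{Expansion of the energy}
For numbers $u>0$ and $\varphi\ge-u$, let
$$
D(u,\varphi):=u^\gamma+\gamma u^{\gamma-1}\varphi-(u+\varphi)^\gamma.
$$
This is non-negative for $\gamma\le1$ and non-positive for $\gamma\ge1$.

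Suppose that $u$ is a solution, and that $\varphi\in H_0^1(B_R)$ satisfies $\varphi\ge-u$. Testing the equation with $\varphi$ gives $\int\nabla u\cdot\nabla\varphi=-\gamma\int_{\{u>0\}}u^{\gamma-1}\varphi$. Hence
\begin{equation}\label{EqnExpansion}
\En(u+\varphi;B_R)-\En(u;B_R)=\frac12\int|\nabla\varphi|^2+\int_{\{u=0\}}\varphi^\gamma-\int_{\{u>0\}}D(u,\varphi).
\end{equation}

\begin{lem}\label{LemD}
For $\gamma\in(0,1)$ and $u>0$, we have
\begin{align}
D(u,\varphi)&\le(1-\gamma)u^{\gamma-2}\varphi^2&&\text{for }\varphi\ge-u,\label{EqnD1}\\
D(u,\varphi)&\le\tfrac12\gamma(1-\gamma)u^{\gamma-2}\varphi^2&&\text{for }\varphi\ge0,\label{EqnD2}\\
D(u,\varphi)&\le4(1-\gamma)u^{\gamma-\frac54}\varphi^{\frac54}&&\text{for }\varphi\ge0.\label{EqnD3}
\end{align}
\end{lem}

\begin{proof}
Taylor's formula gives \eqref{EqnD2}. For the other two bounds, we may assume that $u=1$ and $\varphi>-1$. From $e^{-z}\ge1-z$ we get
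$(1+\varphi)^{\gamma-1}\ge1-(1-\gamma)\log(1+\varphi)$, and therefore
$$
D(1,\varphi)\le(1-\gamma)\big[(1+\varphi)\log(1+\varphi)-\varphi\big].
$$
Since $\log(1+\varphi)\le\varphi$, the bracket is at most $\varphi^2$, and also at most $\varphi\log(1+\varphi)$. For $\varphi\ge0$, we finish with $\log(1+\varphi)\le4\log(1+\varphi^{1/4})\le4\varphi^{1/4}$.
\end{proof}

\subsection{Hardy's inequalities}\label{SubsecHardy}
We use two classical inequalities \cite{HLP,D}. If $\psi$ is locally absolutely continuous on $[0,\infty)$ and $\psi(0)=0$, then
\begin{equation}\label{EqnHardy1}
\int_0^\infty\frac{\psi^2}{s^2}\,ds\le4\int_0^\infty(\psi')^2\,ds.
\end{equation}
If $d\ge3$ and $\varphi\in H^1(\R^d)$, then
\begin{equation}\label{EqnHardyD}
\frac{(d-2)^2}{4}\int\frac{\varphi^2}{|x|^2}\le\int|\nabla\varphi|^2.
\end{equation}
The constant in \eqref{EqnHardyD} cannot be increased, even for $\varphi\in C_c^\infty(\R^d\setminus\{0\})$.

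\section{Stability and minimality of the radial cone}\label{SecRadial}
With $\Lambda:=\delta(d-\delta)$, the definition \eqref{EqnURad} gives
\begin{equation}\label{EqnPotential}
\gamma(1-\gamma)\URad^{\gamma-2}=\Lambda|x|^{-2}.
\end{equation}
The \textbf{main result} of this section compares $\Lambda$ with Hardy's constant.

\begin{prop}\label{PropRadial}
Let $d\ge3$ and $\gamma\in(0,2)$.
\begin{enumerate}
\item The cone $\URad$ is stable if and only if $4\Lambda\le(d-2)^2$. In this case, it is a one-sided minimizer from above.
\item If $8\Lambda\le\gamma(d-2)^2$, then $\URad$ is a global minimizer.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{EqnPotential}, the second variation is $\int|\nabla\varphi|^2-\Lambda\varphi^2/|x|^2$. The criterion for stability is thus \eqref{EqnHardyD} together with its sharpness.

If $\gamma\ge1$, then $D\le0$, and \eqref{EqnExpansion} shows that $\URad$ is a global minimizer. If $\gamma<1$, then \eqref{EqnD2} and \eqref{EqnD1} give
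$$
D(\URad,\varphi)\le\frac\Lambda2\,\frac{\varphi^2}{|x|^2}\ \text{ for }\varphi\ge0,\qquad
D(\URad,\varphi)\le\frac\Lambda\gamma\,\frac{\varphi^2}{|x|^2}\ \text{ for }\varphi\ge-\URad.
$$
By \eqref{EqnHardyD}, the right-hand side of \eqref{EqnExpansion} is non-negative under the respective assumptions on $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmRadial}]
As $\gamma$ increases from $0$ to $1$, the number $\Lambda$ decreases continuously from $d-1$ to $0$. For $\gamma\ge1$, we have $\Lambda\le0$. Let $\gamma_d^1$ be the least $\gamma\ge0$ with $4\Lambda\le(d-2)^2$, and let $\gamma_d^2$ be the least $\gamma\ge0$ with $8\Lambda\le\gamma(d-2)^2$. Then $\gamma_d^1\le\gamma_d^2<1$, and Proposition \ref{PropRadial} gives the three statements. Finally, $\gamma_d^1>0$ exactly when $4(d-1)>(d-2)^2$, that is, when $d\le6$.
\end{proof}

\section{Construction of the axially symmetric cone}\label{SecConstruction}
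From now on, we write $d=n+1$ with $n\ge3$, and denote points by $(x,y)\in\R^n\times\R$. We also assume that
\begin{equation}\label{EqnRange}
\tfrac34\le\gamma<1,\quad\text{so that}\quad\tfrac85\le\beta<2\quad\text{and}\quad0<\delta\le\tfrac25.
\end{equation}
The letter $C$ denotes constants depending only on $n$. The \textbf{main result} of this section is the following.

\begin{prop}\label{PropConstruction}
There are $T>0$ and a $\beta$-homogeneous solution $\UAS$ in $\R^{n+1}$, depending only on $|x|$ and $y$, such that
\begin{equation}\label{EqnGrowth}
\{\UAS=0\}=\{|x|\le|y|/T\},\qquad \UAS\ge\frac{1}{3n}\,(|x|-|y|/T)_+^\beta,
\end{equation}
and
\begin{equation}\label{EqnSize}
(1+T^2)^{\frac{n-2}{2}}\sim_d\delta^{-1}.
\end{equation}
\end{prop}

The \textbf{strategy} is as follows. In Subsection \ref{SubsecProfile}, we reduce the problem to an ODE and derive an identity for its concave solutions. The identity bounds the length of the interval on which a solution can stay positive and concave. This lets us shoot from the equator in Subsection \ref{SubsecShooting}. In Subsection \ref{SubsecSize}, the same identity gives the matching lower bound for the length.

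\subsection{Equation for the profile}\label{SubsecProfile}
With $c_n$ as in \eqref{EqnURad}, we look for a solution of the form
\begin{equation}\label{EqnAnsatz}
u=c_nF^\beta,\qquad F(x,y)=|x|\,f(t),\qquad t=y/|x|.
\end{equation}
Where $F>0$, the equation $\Delta u=\gamma u^{\gamma-1}$ reads $F\Delta F+(\beta-1)|\nabla F|^2=n-\delta$. Put
$$
P:=\frac{\partial F}{\partial|x|}=f-tf',\qquad G:=|\nabla F|^2=P^2+(f')^2.
$$
Since $|x|\Delta F=(1+t^2)f''+(n-1)P$, the equation becomes
\begin{equation}\label{EqnODE}
(1+t^2)ff''+(n-1)fP+(\beta-1)G=n-\delta.
\end{equation}
This ODE is regular where $f>0$, and it is invariant under $t\mapsto-t$. The constant solution $f\equiv1$ is the cylinder over the radial cone of $\R^n$. We note that
\begin{equation}\label{EqnDerivatives}
P'=-tf'',\qquad G'=-2f''\,(tP-f').
\end{equation}

\begin{defi}
A \textit{concave profile} on $[0,T)$ is a solution of \eqref{EqnODE} with $f'(0)=0$, and with $f>0$ and $f''<0$ on $[0,T)$.
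\end{defi}

For a concave profile, we have $f'<0$ on $(0,T)$ and $P\ge f$. Hence
\begin{equation}\label{EqnGMonotone}
G'\ge-2tff''\ge0.
\end{equation}
We will work with
$$
w:=f^2,\qquad Y:=-\frac{w'}{t},\qquad J:=tw''-w'=-t^2Y'.
$$
With $Y(0):=-w''(0)$, the function $Y$ is continuous and positive on $[0,T)$. Expanding $P^2$ gives
\begin{equation}\label{EqnG}
G=w+t^2Y+(1+t^2)(f')^2.
\end{equation}

\begin{lem}\label{LemIdentity}
A concave profile satisfies
\begin{equation}\label{EqnJODE}
(1+t^2)J'-(n-1)tJ=2\delta\,tG',
\end{equation}
and consequently
\begin{equation}\label{EqnJ}
J(t)=2\delta\,(1+t^2)^{\frac{n-1}{2}}\int_0^t\frac{sG'(s)}{(1+s^2)^{\frac{n+1}{2}}}\,ds.
\end{equation}
In particular, $J\ge0$ and $Y$ is non-increasing.
\end{lem}

\begin{proof}
We have $fP=w-\frac12tw'$ and $ff''=\frac12w''-(f')^2$. With \eqref{EqnG}, these turn \eqref{EqnODE} into
$$
(1+t^2)w''-(n+1)tw'+2nw=2(n-\delta)+2\delta G.
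$$
Differentiating gives $(1+t^2)w'''-(n-1)J=2\delta G'$. Since $J'=tw'''$, this is \eqref{EqnJODE}. Integrating from $J(0)=0$ gives \eqref{EqnJ}, and the signs follow from \eqref{EqnGMonotone}.
\end{proof}

\begin{lem}\label{LemUpper}
If there is a concave profile on $[0,T)$, then $T^{n-2}\le C/\delta$.
\end{lem}

\begin{proof}
We may assume that $T>1$. By \eqref{EqnGMonotone} and $w''\ge2ff''$, we have $G'\ge-tw''=tY-J$. Then \eqref{EqnJODE} gives
$$
(1+t^2)J'\ge(n-1-2\delta)\,tJ+2\delta t^2Y\ge2\delta t^2Y.
$$
Thus $J'\ge\delta t^2Y(1)$ on $[0,1]$, and $J(1)\ge\delta Y(1)/3$. By \eqref{EqnJ}, the function $(1+t^2)^{-\frac{n-1}{2}}J$ is non-decreasing. Hence $J(t)\ge C^{-1}\delta Y(1)\,t^{n-1}$ on $[1,T)$. Since $Y>0$, we conclude that
$$
Y(1)\ge\int_1^T\frac{J}{t^2}\,dt\ge C^{-1}\delta\,Y(1)\,\frac{T^{n-2}-1}{n-2}.
$$
It remains to divide by $Y(1)$.
\end{proof}

\subsection{Shooting from the equator}\label{SubsecShooting}
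Let $G_*:=(n-\delta)/(\beta-1)$. By \eqref{EqnRange}, we have $G_*\le2n$.

\begin{lem}\label{LemShooting}
For some finite $T>0$, there is a concave profile on $[0,T)$ with
$$
f(0)>1,\qquad\lim_{t\to T}f(t)=0,\qquad G\le G_*\ \text{ on }[0,T).
$$
\end{lem}

\begin{proof}
For $\lambda>1$, let $f_\lambda$ be the maximal positive solution of \eqref{EqnODE} with $f(0)=\lambda$ and $f'(0)=0$. The equation gives $\lambda f_\lambda''(0)=(n-\delta)(1-\lambda^2)<0$. Let $[0,T_\lambda)$ be the largest interval on which $f_\lambda$ is a concave profile. By Lemma \ref{LemUpper}, $T_\lambda$ has a bound $T^*$ independent of $\lambda$. Define
\begin{align*}
\mathcal A&:=\{\lambda>1:\ T_\lambda\text{ lies in the interval of existence of }f_\lambda\},\\
\mathcal B&:=\{\lambda>1:\ G>G_*\text{ at some point of }[0,T_\lambda)\}.
\end{align*}
If $\lambda\in\mathcal A$, then at $T_\lambda$ we have $f''=0$, $f'<0$ and $P>f>0$.

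\vem

\textit{Step 1: Both sets are non-empty.}

Since $f\equiv1$ is a solution, $f_\lambda$ exists on all of $[0,T^*]$ when $\lambda$ is close to $1$. Such $\lambda$ belong to $\mathcal A$. Since $G(0)=\lambda^2$, all large $\lambda$ belong to $\mathcal B$.

\vem

\textit{Step 2: Both sets are open.}

For $\mathcal B$, this follows from continuous dependence on $\lambda$. Let $\lambda\in\mathcal A$. By \eqref{EqnDerivatives}, $P'$ and $G'$ vanish at $T_\lambda$. Differentiating \eqref{EqnODE} at this point gives
$$
(1+t^2)ff'''=-(n-1)f'P>0.
$$
So $f_\lambda''(t_1)>0$ for some $t_1>T_\lambda$. For $\mu$ near $\lambda$, the solution $f_\mu$ exists on $[0,t_1]$ and $f''_\mu(t_1)>0$. Thus $T_\mu<t_1$ and $\mu\in\mathcal A$.

\vem

\textit{Step 3: Conclusion.}

If $\lambda\in\mathcal A$, then \eqref{EqnODE} gives $G(T_\lambda)<G_*$. Since $G$ is non-decreasing on $[0,T_\lambda]$, we see that $\lambda\notin\mathcal B$. The two sets are therefore disjoint. As $(1,\infty)$ is connected, some $\lambda>1$ lies in neither.

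For this $\lambda$, we have $(f')^2\le G\le G_*$ on $[0,T_\lambda)$. Hence the monotone functions $f$ and $f'$ have finite limits at $T_\lambda$. If the limit of $f$ were positive, the solution would continue past $T_\lambda$, contrary to $\lambda\notin\mathcal A$.
\end{proof}

\subsection{Size of the contact set}\label{SubsecSize}

\begin{lem}\label{LemLower}
The number $T$ in Lemma \ref{LemShooting} satisfies
$$
8(n+1)\,\delta\,(1+T^2)^{\frac{n-2}{2}}\ge1.
$$
\end{lem}

\begin{proof}
The functions $f$, $f'$, $G$ and $Y$ extend continuously to $T$, with $f(T)=Y(T)=0$.

\vem

\textit{Step 1: Growth of $G$.}

Since $Y$ is non-increasing, we have $1<w(0)=\int_0^TtY\,dt\le\frac12T^2Y(0)$. By concavity, it follows that on $[0,T]$,
$$
(f')^2\le f'(T)^2=\frac{G(T)}{1+T^2}\le\frac{2n}{T^2}\le nY(0).
$$
We insert this in \eqref{EqnG}, and use $w\le w(0)=G(0)$ and $Y\le Y(0)$. This gives
\begin{equation}\label{EqnGGrowth}
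G(t)-G(0)\le(n+1)\,Y(0)\,(1+t^2).
\end{equation}

\vem

\textit{Step 2: The identity.}

By \eqref{EqnJ} and Tonelli's theorem,
$$
Y(0)=\int_0^T\frac{J}{t^2}\,dt=2\delta\int_0^T\frac{G'(s)}{(1+s^2)^{\frac{n+1}{2}}}\left[s\int_s^T(1+t^2)^{\frac{n-3}{2}}\Big(1+\frac1{t^2}\Big)dt\right]ds.
$$
The bracket is at most $(1+T^2)^{\frac{n-3}{2}}(1+sT)$, and $1+sT\le(1+s^2)^{\frac12}(1+T^2)^{\frac12}$. Since $n\ge3$ and $G'\ge0$, we obtain
$$
Y(0)\le2\delta\,(1+T^2)^{\frac{n-2}{2}}\int_0^T\frac{G'(s)}{(1+s^2)^{\frac32}}\,ds.
$$
We integrate by parts and apply \eqref{EqnGGrowth}:
$$
\int_0^T\frac{G'(s)}{(1+s^2)^{\frac32}}\,ds=\frac{G(T)-G(0)}{(1+T^2)^{\frac32}}+3\int_0^T\frac{s\,(G(s)-G(0))}{(1+s^2)^{\frac52}}\,ds\le4(n+1)Y(0).
$$
Dividing by $Y(0)>0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropConstruction}]
Take $f$ and $T$ from Lemma \ref{LemShooting}. Then \eqref{EqnSize} follows from Lemmas \ref{LemUpper} and \ref{LemLower}.

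Since $f'(0)=0$, the even extension of $f$ is a smooth solution of \eqref{EqnODE} on $(-T,T)$. Define $F$ by \eqref{EqnAnsatz} in $\{|y|<T|x|\}$ and by zero elsewhere, and let $\UAS:=c_nF^\beta$. Concavity gives $f(t)\ge1-|t|/T$, that is, $F\ge(|x|-|y|/T)_+$. By \eqref{EqnURad} and \eqref{EqnRange}, we have $c_n<1$ and $c_n\ge c_n^{2-\gamma}\ge\frac1{3n}$. This proves \eqref{EqnGrowth}.

It remains to check that $\UAS$ is a solution. The function $F$ is continuous, and $|\nabla F|^2\le G_*$ in its positive set, so it is Lipschitz. As $\beta>1$, it follows that $\UAS\in C^1(\R^{n+1})$, with $\nabla\UAS=0$ on the contact set. In the positive set, the equation holds classically, and
$$
\UAS^{\gamma-1}\le C(|x|-|y|/T)^{-\delta}.
$$
This is square integrable on bounded subsets because $2\delta<1$. We multiply the equation by a test function and integrate by parts in $\{|x|>|y|/T+\eta\}$. The boundary term tends to zero as $\eta\to0$, which gives the equation in the sense of distributions.
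\end{proof}

\begin{rem}
Letting $t\to T$ in \eqref{EqnODE} and using $f''<0$, we find $G(T)\ge G_*$, and so $G(T)=G_*$. This is the free boundary condition $|\nabla u|^2/u^\gamma=2$ in the form used in \cite{SY}. We do not need it below.
\end{rem}

\section{Minimality of the axially symmetric cone}\label{SecMinimality}
We keep the conventions of Section \ref{SecConstruction}, including \eqref{EqnRange}. The \textbf{main result} of this section applies to any solution with the growth \eqref{EqnGrowth}, whatever the value of $T$.

\begin{prop}\label{PropMinimality}
There is $\gamma_d^3\in[\frac34,1)$, depending only on $d=n+1$, with the following property. Let $\gamma\in(\gamma_d^3,1)$, and let $u$ be a solution satisfying \eqref{EqnGrowth} for some $T>0$. Then
$$
\En(u+\varphi;B_R)-\En(u;B_R)\ge\frac14\int|\nabla\varphi|^2
$$
for all $R>0$ and all $\varphi\in H_0^1(B_R)$ with $\varphi\ge-u$. In particular, $u$ is a global minimizer.
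\end{prop}

The \textbf{strategy} is to absorb the last term of \eqref{EqnExpansion} into the other two, separately on each half-line that starts on the $y$-axis and is orthogonal to it.

\subsection{An inequality on the half-line}

\begin{lem}\label{LemHalfLine}
Let $a>0$, and let $u$ be a continuous function on $(a,\infty)$ with $u(\rho)\ge\frac1{3n}(\rho-a)^\beta$. Let $\varphi$ be locally absolutely continuous on $(0,\infty)$ and vanish for large $\rho$. Suppose that $\varphi\ge0$ on $(0,a]$ and $\varphi\ge-u$ on $(a,\infty)$. Then
$$
\int_a^\infty D(u,\varphi)\,\rho^{n-1}d\rho\le C(1-\gamma)\,Q,
$$
where
$$
Q:=\int_0^\infty(\varphi')^2\rho^{n-1}d\rho+\int_0^a\varphi^\gamma\rho^{n-1}d\rho
$$
and $C$ depends only on $n$.
\end{lem}

\begin{proof}
We may assume that $Q<\infty$. Set
$$
k:=\frac{n-1}{2}\ge1,\qquad s:=\rho-a,\qquad\Phi:=\rho^k\varphi,\qquad m:=\varphi(a),\qquad M:=\Phi(a)=a^km.
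$$

\textit{Step 1: Hardy's inequality.}

We have the identity
$$
\rho^{n-1}(\varphi')^2=(\Phi')^2-k\Big(\frac{\Phi^2}{\rho}\Big)'+k(k-1)\frac{\Phi^2}{\rho^2}.
$$
Integrating over $(a,\infty)$ gives $\int_a^\infty(\Phi')^2d\rho+M^2/a\le Q$. Applying \eqref{EqnHardy1} to $\Phi-M$, we get
\begin{equation}\label{EqnStep1}
\int_a^\infty\frac{(\Phi-M)^2}{s^2}\,d\rho\le4Q,\qquad\frac{M^2}{a}\le Q.
\end{equation}
Since $\beta(2-\gamma)=2$, the bound \eqref{EqnD1} and the growth of $u$ give
\begin{equation}\label{EqnPointwise}
D(u,\varphi)\,\rho^{n-1}\le C(1-\gamma)\frac{\Phi^2}{s^2}.
\end{equation}
If $m=0$, the lemma follows. We assume from now on that $m>0$.

\vem

\textit{Step 2: The value at the free boundary.}

Let $\ell:=\min\{a,m^{1/\beta}\}$. We claim that
\begin{equation}\label{EqnTrace}
M^2/\ell\le CQ.
\end{equation}
If $\ell=a$, this is contained in \eqref{EqnStep1}. Otherwise $\ell^2=m^{2-\gamma}$, and the interval $I:=[a-\ell/2,a]$ lies in $[a/2,a]$. If $\varphi\ge m/2$ on $I$, then
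$$
\int_I\varphi^\gamma\,d\rho\ge\frac{m^\gamma\ell}{4}=\frac{m^2}{4\ell}.
$$
If not, then $\varphi$ varies by at least $m/2$ on $I$, and the Cauchy-Schwarz inequality gives $\int_I(\varphi')^2d\rho\ge m^2/(2\ell)$. In both cases $Q\ge(a/2)^{n-1}m^2/(4\ell)$, which is \eqref{EqnTrace}.

\vem

\textit{Step 3: Conclusion.}

Let $N:=\{\rho>a:\ s<\ell\text{ and }|\Phi-M|<M/2\}$.

Outside $N$, we have $\Phi^2\le9(\Phi-M)^2+9M^2\chi_{\{s\ge\ell\}}$. By \eqref{EqnPointwise} and \eqref{EqnStep1},
$$
\int_{(a,\infty)\setminus N}D(u,\varphi)\,\rho^{n-1}d\rho\le C(1-\gamma)\Big(Q+\frac{M^2}{\ell}\Big).
$$
On $N$, we have $\rho\le2a$ and $0<\varphi\le2m$. Here we use \eqref{EqnD3}. Since $\beta(\gamma-\frac54)=\frac34\beta-2\ge-\frac45$ by \eqref{EqnRange}, we obtain
\begin{align*}
\int_ND(u,\varphi)\,\rho^{n-1}d\rho&\le C(1-\gamma)\,a^{n-1}m^{\frac54}\int_0^\ell s^{\frac34\beta-2}\,ds\\
&\le C(1-\gamma)\,a^{n-1}m^{\frac54}\ell^{\frac34\beta-1}\le C(1-\gamma)\frac{M^2}{\ell}.
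\end{align*}
The last inequality uses $\ell^\beta\le m$. We add the two estimates and apply \eqref{EqnTrace}.
\end{proof}

\subsection{Proof of minimality}

\begin{proof}[Proof of Proposition \ref{PropMinimality}]
Since $\varphi\in H^1(\R^{n+1})$, it has a representative for which $\rho\mapsto\varphi(\rho\omega,y)$ is locally absolutely continuous on $(0,\infty)$ for almost every $(\omega,y)\in\mathbb S^{n-1}\times\R$, with $|\partial_\rho\varphi|\le|\nabla\varphi|$ almost everywhere. By \eqref{EqnGrowth}, Lemma \ref{LemHalfLine} applies on almost every such half-line, with $a=|y|/T$. Integrating in $\omega$ and $y$ gives
$$
\int_{\{u>0\}}D(u,\varphi)\le C(1-\gamma)\Big(\int|\nabla\varphi|^2+\int_{\{u=0\}}\varphi^\gamma\Big).
$$
We choose $\gamma_d^3\in[\frac34,1)$ with $C(1-\gamma_d^3)\le\frac14$, and conclude by \eqref{EqnExpansion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmAS}]
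Let $n=d-1$ and $\gamma\in(\gamma_d^3,1)$. The axially symmetric solution $\UAS$ of Proposition \ref{PropConstruction} is a minimizing cone by Proposition \ref{PropMinimality}. Its contact set is a double cone around the $y$-axis, so $\UAS$ is not flat. The half-aperture $\theta_0\in(0,\pi/2)$ of this double cone satisfies $\sin\theta_0=(1+T^2)^{-1/2}$. By \eqref{EqnSize},
$$
|\{\UAS=0\}\cap B_1|\sim_d\theta_0^{\,n}\sim_d\delta^{\frac{n}{n-2}}\sim_d(1-\gamma)^{\frac{d-1}{d-3}}.\qedhere
$$
\end{proof}

\end{document}
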